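\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Dom}{{\rm Dom}}

\begin{document}

\title{Short proofs for cores and complexes of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marietti and Testa proved that the independence complex of a forest collapses either onto a point or onto the boundary of a cross-polytope whose dimension is the domination number. We give a short proof, which reads off the dimension from an induced matching in a rooted forest. We also prove their theorems on the cores of an arbitrary simplicial complex and on the dominance complex of a forest. All the arguments are elementary and self-contained.
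\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proofs of the main results of Marietti and Testa~\cite{MT1}. They reduce a simplicial complex $\Delta$ to a {\it core} by taking links of suitable vertices. They show that either $\Delta$ collapses onto a point, or the core is essentially unique and $\Delta$ is simple-homotopic to an iterated suspension of it.

Their motivation is the work of Ehrenborg and Hetyei~\cite{EH}, who showed that the independence and dominance complexes of a forest $F$ are contractible or homotopy equivalent to spheres, and asked for the dimensions. The answer given in~\cite{MT1}, which we regard as its main theorem, is the following:
\begin{enumerate}
\item[-] the independence complex of $F$ collapses onto a point or onto the boundary of an $r$-dimensional cross-polytope, where $r$ is both the domination number $\gamma(F)$ and the independent domination number $i(F)$;
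\item[-] the dominance complex of $F$ collapses onto the boundary of an $r$-dimensional cross-polytope, where $r$ is the matching number of $F$.
\end{enumerate}

The laborious part is the equality $r=\gamma(F)=i(F)$. In~\cite{MT1} it takes three inductions, two of which go through the possible shapes of the branches of a tree, and it relies on the uniqueness of the core. The preprint version of~\cite{MT2} obtains the collapses more quickly, by pruning $F$ to a union of disjoint edges, but refers to~\cite{MT1} for the value of $r$. Eom, Kim and Kim~\cite{EKK} extend the equality to graphs with no induced cycle of length $0$ or $1$ modulo $3$. Their upper bound on $r$ combines a vanishing theorem for homology with an inductive comparison of the domination numbers of a graph and its line graph. For other work on these complexes see~\cite{A}, \cite{FH}, \cite{K}, \cite{PV} and~\cite{T}.

Our proof of the equality needs no induction on the forest, no analysis of branches, no vanishing theorem and no uniqueness of cores. The reduction produces an independent dominating set of size $r$ and an induced matching of size $r$. Root the forest and take the lower endpoint of each edge of the matching. These vertices have disjoint closed neighborhoods, and therefore
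$$ r\leq\gamma(F)\leq i(F)\leq r . $$
Bounding $\gamma$ by disjoint neighborhoods is classical: Meir and Moon~\cite{MM} proved that the best such bound is exact for trees, and D\'ucz and Gujgiczer~\cite{DG} reprove this by passing from vertices to their parents. What we add is the application of this bound to the matching.

Our second simplification concerns arbitrary complexes. In~\cite{MT1} the collapse is built one link at a time and lifted through degenerate suspensions by a lemma with six cases. We sort the faces by the first vertex of the reduction that they miss and remove the classes in reverse order, so nothing has to be lifted. The pairing of faces is of the kind given by the matching trees of Bousquet-M\'elou, Linusson and Nevo~\cite{BLN}; the point is that it preserves the target subcomplex.

The remaining arguments are shortened forms of known ones, included so that the results are proved at full strength. The auxiliary complex of Lemma~\ref{susp}, the transposition in Lemma~\ref{exchange}, the deduction of Theorem~\ref{depth} from Lemma~\ref{support}, and the reduction in Section~\ref{secdom} come from~\cite{MT1}. We arrange the uniqueness of the core as a diamond argument in the manner of Newman~\cite{N}. Under Alexander duality it is the counterpart of the uniqueness theorem of Matou\v{s}ek~\cite{M} and of Barmak and Minian~\cite{BM} for strong collapses.

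Section~\ref{secnot} fixes the notation, and Section~\ref{secdomi} treats domination in a complex. In Section~\ref{seccore} we prove the collapse theorem and the uniqueness of the core (Theorems~4.3 and~4.10 of~\cite{MT1}, in the numbering of the arXiv version). Section~\ref{secind} deals with the independence complex (their results 6.1--6.5), and Section~\ref{secdom} with the dominance complex (their Theorem~8.1). The first of the two statements above is Theorem~\ref{main}. Beyond the definitions, it uses only Lemmas~\ref{pair} and~\ref{nonface}, the collapses in Theorem~\ref{collapse}, and Lemma~\ref{root}.

\section{Notation and background}\label{secnot}

Graphs are finite and simple. We write $N[v]$ for the set consisting of a vertex $v$ and its neighbors, and $G\setminus S$ for the graph obtained from $G$ by deleting the vertices in $S$. A {\it leaf} is a vertex with exactly one neighbor. A set of vertices is {\it dominating} if it meets every $N[v]$, {\it independent} if it contains no edge, and a {\it vertex cover} if it meets every edge. A {\it matching} is a set of pairwise disjoint edges; it is {\it induced} if no edge of the graph joins two different edges of the matching. We denote by
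\begin{itemize}
\item $\gamma(G)$ the least size of a dominating set;
\item $i(G)$ the least size of an independent dominating set;
\item $\alpha_0(G)$ the least size of a vertex cover;
\item $\beta_1(G)$ the greatest size of a matching.
\end{itemize}
The inequalities $\gamma(G)\leq i(G)$ and $\beta_1(G)\leq\alpha_0(G)$ are immediate.

A {\it simplicial complex} $\Delta$ on a finite set $X$ is a family of subsets of $X$, its {\it faces}, closed under taking subsets. Throughout, $\Delta$ has at least one face. We often write $a$ for $\{a\}$, and call $a$ a {\it vertex} if it is a face. The {\it deletion} and the {\it link} of $a\in X$ are
$$ (\Delta,a):=\{\sigma\in\Delta \mid a\notin\sigma\},\qquad
(\Delta:a):=\{\sigma\in(\Delta,a) \mid \sigma\cup a\in\Delta\}. $$
They correspond to the monomial ideals $(I,a)$ and $(I:a)$ used in~\cite{MT1}.

A complex is a {\it cone with apex $b$} if $\sigma\cup b$ is a face whenever $\sigma$ is, or equivalently if $b$ lies in no minimal non-face. In that case the link of any $a\neq b$ is again a cone with apex $b$. The {\it suspension} $\Sigma(\Delta)$ consists of the sets $\sigma$, $\sigma\cup x$, $\sigma\cup y$ with $\sigma\in\Delta$, where $x\neq y$ are not vertices of $\Delta$; we enlarge $X$ when needed. The {\it boundary of the $r$-dimensional cross-polytope} is $\Sigma^r(\{\emptyset\})$, a sphere of dimension $r-1$. Its faces are obtained by choosing at most one element from each of $r$ disjoint pairs.

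If a face $\sigma$ is properly contained in exactly one face, the removal of these two faces is an {\it elementary collapse}. A complex {\it collapses onto} any subcomplex reached by a sequence of elementary collapses. Two complexes are {\it simple-homotopic} if they are connected by elementary collapses and their inverses.

Call a family of sets {\it $b$-paired} if it is a union of pairs $\{\sigma,\sigma\cup b\}$ with $b\notin\sigma$. Every collapse in this paper comes from the following standard fact.

\begin{lemma}\label{pair}
Let $\Gamma\subset\Delta$ be simplicial complexes. If $\Delta\setminus\Gamma$ is $b$-paired, then $\Delta$ collapses onto $\Gamma$. In particular, a cone collapses onto its apex.
\end{lemma}

\begin{proof}
Choose a pair $\{\sigma,\sigma\cup b\}$ in $\Delta\setminus\Gamma$ with $|\sigma|$ maximum. A face $\rho\supset\sigma$ is not in $\Gamma$, so $\rho\setminus b$ is the smaller member of a pair, and hence $\rho\setminus b=\sigma$. Thus removing the chosen pair is an elementary collapse, and we repeat. For a cone with apex $b$, take $\Gamma=\{\emptyset,\{b\}\}$.
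\end{proof}

\section{Domination}\label{secdomi}

In this section we recall the relation of domination from~\cite{MT1} and prove the properties of it that we use.

\begin{definition}
Let $a,b\in X$ be distinct. We write {\it $a\to b$ in $\Delta$} if $(\Delta,a)$ is a cone with apex $b$. We say that {\it $a$ dominates $b$} if moreover $b$ is not an apex of $\Delta$.
\end{definition}

\begin{lemma}\label{nonface}
For $a\neq b$, we have $a\to b$ if and only if every minimal non-face containing $b$ contains $a$. If $a$ dominates $b$, then $a$ is a vertex and is not an apex.
\end{lemma}

\begin{proof}
If a minimal non-face $\rho$ contains $b$ but not $a$, then the face $\rho\setminus b$ shows that $a\to b$ fails. Conversely, if $\sigma\in(\Delta,a)$ and $\sigma\cup b\notin\Delta$, then a minimal non-face inside $\sigma\cup b$ contains $b$ but not $a$. If $a$ dominates $b$, then $(\Delta,a)\neq\Delta$, so $a$ is a vertex; also some minimal non-face contains $b$, and hence $a$.
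\end{proof}

\begin{lemma}\label{susp}
If $a$ dominates $b$, then $\Delta$ is simple-homotopic to $\Sigma(\Delta:a)$.
\end{lemma}

\begin{proof}
Let $v$ be a new element, let $\Delta^+:=\Delta\cup\{\sigma\cup v\mid\sigma\in(\Delta,a)\}$, and form $\Sigma(\Delta:a)$ with the vertices $a$ and $v$. Then $\Delta^+\setminus\Delta$ is $b$-paired. The family $\Delta^+\setminus\Sigma(\Delta:a)$ consists of the sets $\sigma$ and $\sigma\cup v$ with $\sigma\in(\Delta,a)\setminus(\Delta:a)$, so it is $v$-paired. By Lemma~\ref{pair}, $\Delta^+$ collapses onto both complexes.
\end{proof}

\begin{lemma}\label{exchange}
Suppose that $a\to b$ and $a'\to b'$ in $\Delta$, with $a\neq a'$. Then either the transposition of $a$ and $a'$ preserves $\Delta$, or $b$ and $b'$ can be chosen so that $a\to b$ in $(\Delta:a')$ and $a'\to b'$ in $(\Delta:a)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{nonface}. If $b=a'$ and $b'=a$, then the transposition fixes every minimal non-face, so it preserves $\Delta$. If $b=a'$ and $b'\neq a$, then $a\to b'$, and we replace $b$ by $b'$. By symmetry we may thus assume that $b,b'\notin\{a,a'\}$. The deletion of $a$ from $(\Delta:a')$ is the link of $a'$ in $(\Delta,a)$, hence a cone with apex $b$. The same argument applies to $b'$.
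\end{proof}

\section{Resolutions and cores}\label{seccore}

In this section we prove the two general theorems on cores. Given a sequence $A=(a_1,\ldots,a_r)$ of elements of $X$, let $\Delta_1:=\Delta$ and $\Delta_{i+1}:=(\Delta_i:a_i)$.

\begin{definition}[\cite{MT1}]
The sequence $A$ is a {\it resolution} of $\Delta$ if each $a_i$ either is an apex of $\Delta_i$ or dominates some $b_i$ in $\Delta_i$. Its {\it depth} is $r$ and its {\it core} is $c(A):=\Delta_{r+1}$. It is {\it spherical} if no $a_i$ is an apex of $\Delta_i$, and {\it maximal} if it cannot be extended.

The complex $\Delta$ is {\it spherical} if it has a maximal resolution that is spherical, and {\it conical} if it has a resolution that is not spherical. Its {\it depth} $d(\Delta)$ is the least depth of a maximal resolution.
\end{definition}

By Lemma~\ref{nonface}, each $a_i$ is a vertex of $\Delta_i$, so the $a_i$ are distinct. Moreover $A$ is spherical exactly when every $a_i$ dominates some $b_i$ in $\Delta_i$.

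\begin{theorem}\label{collapse}
Let $A=(a_1,\ldots,a_r)$ be a resolution of $\Delta$.
\begin{enumerate}
\item If $A$ is spherical and $a_i$ dominates $b_i$ in $\Delta_i$, then $\Delta$ collapses onto
$$ K:=\bigl\{s_1\cup\cdots\cup s_r\cup\tau \;\big|\; s_i\in\{\emptyset,\{a_i\},\{b_i\}\},\ \tau\in c(A)\bigr\}, $$
and $\Delta$ is simple-homotopic to $\Sigma^r\bigl(c(A)\bigr)$.
\item If $A$ is not spherical, then $\Delta$ collapses onto a point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\sigma\in\Delta_{i+1}$, then $\sigma$, $\sigma\cup a_i$ and $\sigma\cup b_i$ lie in $\Delta_i$. Applying this for $i=r,\ldots,1$ shows that $K$ is a subcomplex of $\Delta$.

Let $P_i$ be the family of faces of $\Delta$ that contain $a_1,\ldots,a_{i-1}$ but not $a_i$. These are the unions of $\{a_1,\ldots,a_{i-1}\}$ with the faces of the cone $(\Delta_i,a_i)$, so $P_i$ is $b_i$-paired. Let $\sigma\in P_i\cap K$. Then $\sigma\setminus b_i\in K$, because $K$ is a complex. Also $\sigma\cup b_i\in K$, because in an expression for $\sigma$ the term $s_i$ is not $\{a_i\}$ and may be replaced by $\{b_i\}$. Hence $P_i\setminus K$ is $b_i$-paired.

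The family $P_1\cup\cdots\cup P_i$ consists of the faces not containing $\{a_1,\ldots,a_i\}$, so $K_i:=K\cup P_1\cup\cdots\cup P_i$ is a complex. We have $K_i\setminus K_{i-1}=P_i\setminus K$, so $K_i$ collapses onto $K_{i-1}$ by Lemma~\ref{pair}. Finally $K_0=K$, and $K_r=\Delta$ since a face containing all the $a_i$ lies in $K$.

The last assertion follows from $r$ applications of Lemma~\ref{susp}, since suspension preserves simple-homotopy: if $\Gamma\setminus\Gamma'$ is $b$-paired, then so is $\Sigma(\Gamma)\setminus\Sigma(\Gamma')$.

(2) Apply (1) to the longest spherical initial segment of $A$. Its core is a cone, so $K$ is a cone and collapses onto a point.
\end{proof}

We call two complexes on $X$ {\it isomorphic} if they differ by a permutation of $X$.

\begin{theorem}\label{unique}
If $\Delta$ is spherical, then every resolution of $\Delta$ is spherical, and all maximal resolutions have the same depth and isomorphic cores.
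\end{theorem}

\begin{proof}
Fix the core $L$ of a maximal spherical resolution of $\Delta$. Say that a complex has {\it type $r$} if it has a maximal spherical resolution of depth $r$ with core isomorphic to $L$. Such a complex is not a cone. Indeed an apex would differ from each $a_i$ in turn, would be an apex of the core, and would extend the resolution.

We claim that if $\Gamma$ has type $r$ and $a$ dominates some $b$ in $\Gamma$, then $r\geq1$ and $(\Gamma:a)$ has type $r-1$. We use induction on $r$. Let $(a_1,\ldots,a_r)$ be a resolution showing that $\Gamma$ has type $r$. It is maximal, so $r\geq1$, and $(\Gamma:a_1)$ has type $r-1$. We are done if $(\Gamma:a)$ is isomorphic to $(\Gamma:a_1)$. Otherwise Lemma~\ref{exchange} gives $b,b_1$ with $a\to b$ in $(\Gamma:a_1)$ and $a_1\to b_1$ in $(\Gamma:a)$. As $(\Gamma:a_1)$ is not a cone, $a$ dominates $b$ in it, and by induction
$$ \bigl((\Gamma:a_1):a\bigr)=\bigl((\Gamma:a):a_1\bigr) $$
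has type $r-2$. This complex is not a cone, so $b_1$ is not an apex of $(\Gamma:a)$. Thus $a_1$ dominates $b_1$ in $(\Gamma:a)$, and $(\Gamma:a)$ has type $r-1$, as claimed.

Let $\Delta$ have type $r$, and follow any resolution of $\Delta$. By the claim, the complex reached after $j$ steps has type $r-j$. It is not a cone, so the next step is again a domination. The resolution is therefore spherical, and it can be extended until $j=r$, when its core is isomorphic to $L$.
\end{proof}

\section{The independence complex}\label{secind}

In this section we determine the {\it independence complex} $\Ind(F)$ of a forest $F$, whose faces are the independent sets of $F$.

The minimal non-faces are the edges. Hence the apexes are the isolated vertices, and $a$ dominates $b$ exactly when $b$ is a leaf adjacent to $a$. The link of $a$ is $\Ind(F\setminus N[a])$. So, with
$$ F_1:=F,\qquad F_{i+1}:=F_i\setminus N[a_i], $$
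a resolution is a sequence in which each $a_i$ is isolated in $F_i$ or adjacent to a leaf of $F_i$. Every non-empty forest has such a vertex, so a resolution of depth $r$ is maximal exactly when $F_{r+1}$ is empty. In that case the core is $\{\emptyset\}$ and $\{a_1,\ldots,a_r\}$ is an independent dominating set of $F$, whence
\begin{equation}\label{easy}
\gamma(F)\leq i(F)\leq r .
\end{equation}
The next lemma supplies the opposite inequality.

\begin{lemma}\label{root}
An induced matching $M$ of a forest $F$ has at most $\gamma(F)$ edges.
\end{lemma}

\begin{proof}
Root each component of $F$. Every edge of $M$ consists of a child and its parent; let $U$ be the set of these children. Two distinct vertices $u,u'\in U$ are not adjacent, since $M$ is induced. A common neighbor $w$ could be a child of at most one of them, so it would be the parent of one, say $u$. Then $\{w,u'\}$ would join two different edges of $M$, which is impossible. Thus the $|M|$ sets $N[u]$, $u\in U$, are pairwise disjoint, and a dominating set meets each of them.
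\end{proof}

\begin{theorem}\label{main}
Let $F$ be a forest and let $A=(a_1,\ldots,a_r)$ be a maximal resolution of $\Ind(F)$.
\begin{enumerate}
\item If $A$ is not spherical, then $\Ind(F)$ collapses onto a point.
\item If $A$ is spherical, then $\Ind(F)$ collapses onto the boundary of the $r$-dimensional cross-polytope, and $r=\gamma(F)=i(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{collapse}(2). For (2), let $b_i$ be a leaf of $F_i$ adjacent to $a_i$. Passing from $F_i$ to $F_{i+1}$ deletes $a_i$, $b_i$ and all their neighbors in $F_i$. Hence the edges $\{a_i,b_i\}$ form an induced matching of $F$. They are disjoint and $c(A)=\{\emptyset\}$, so the complex $K$ of Theorem~\ref{collapse} is the boundary of the $r$-dimensional cross-polytope. Lemma~\ref{root} gives $r\leq\gamma(F)$, and we conclude by (\ref{easy}).
\end{proof}

\begin{example}
Let $F$ have the six edges $\{v,p_j\}$ and $\{p_j,q_j\}$, $j=1,2,3$. The resolution $(p_1,q_2,q_3)$ is maximal and spherical, with $(b_1,b_2,b_3)=(q_1,p_2,p_3)$. The sets $N[b_i]$ are not disjoint, since $v$ is adjacent to $b_2$ and $b_3$. Rooting $F$ at $v$ selects instead $q_1,q_2,q_3$, whose closed neighborhoods are disjoint. Thus $\gamma(F)=3$, and $\Ind(F)$ collapses onto the boundary of an octahedron.
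\end{example}

The criteria for contractibility follow. Let $\tilde e(\Delta):=-\sum_{\sigma\in\Delta}(-1)^{|\sigma|}$. For $F=(V,E)$, let $cov_F(t):=\sum t^{|S|}$, summed over the sets $S\subset E$ whose union is $V$. A {\it run} is a sequence $(a_1,\ldots,a_s)$ in which each $a_i$ is adjacent to a leaf of $F_i$ and $F_{s+1}$ has no edges.

\begin{cor}
For a non-empty forest $F$, each of the following is equivalent to the contractibility of $\Ind(F)$:
\begin{enumerate}
\item $\Ind(F)$ is conical;
\item in some run (or in every run) one of the $F_i$ has an isolated vertex;
\item $\tilde e(\Ind(F))$ is even;
\item $cov_F(-1)=0$;
\item $cov_F(1)$ is even;
\item for some vertex $v$ (or for every vertex $v$), $\Ind(F\setminus v)$ is contractible if and only if $\Ind(F\setminus N[v])$ is.
\end{enumerate}
\end{cor}

\begin{proof}
A run is a spherical resolution. If an isolated vertex appears, then $\Ind(F)$ is conical; if not, the run is maximal. So Theorems~\ref{collapse} and~\ref{main} settle (1) and (2). They also show that $\tilde e(\Ind(F))$ is $0$ in the contractible case and $\pm1$ otherwise, which settles (3). By inclusion-exclusion,
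$$ -\tilde e(\Ind(F))=\sum_{S\subset E}(-1)^{|S|}\sum_{\bigcup S\subset\sigma\subset V}(-1)^{|\sigma|}=(-1)^{|V|}cov_F(-1), $$
and this gives (4) and (5). For (6), reduce $\tilde e(\Delta)=\tilde e(\Delta,v)-\tilde e(\Delta:v)$ modulo $2$ and apply (3).
\end{proof}

Theorem~6.4 of~\cite{MT1} also computes the depth when $\Ind(F)$ is contractible. This requires their Lemma~6.3, which we prove by a single exchange.

\begin{lemma}\label{support}
If a forest $F$ has an edge, then some independent dominating set of size $i(F)$ contains a neighbor of a leaf.
\end{lemma}

\begin{proof}
Let $D$ be an independent dominating set of size $i(F)$. We may assume that it contains no neighbor of a leaf, and so contains every leaf. Root a component that has an edge, let $b$ be a vertex farthest from the root, and let $a$ be its parent. All vertices at the level of $b$ are leaves. The set $D':=(D\setminus N[a])\cup a$ is independent, and $|D'|\leq|D|$ because $b$ has been removed. If $D'$ is dominating, we are done.

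Otherwise let $N[x]\cap D'=\emptyset$. Then $x\notin N[a]\cup D$, and $x$ has a neighbor $c\in D\cap N[a]$. The children of $a$ are leaves, so $c$ is the parent of $a$. As $x\notin D$, it is not a leaf. If it were a child of $c$, it would thus have a child at the level of $b$, and that child would lie in $D'$. So $x$ is the parent of $c$, and in particular $x$ is unique. Hence $D'\cup x$ is independent and dominating. It contains $a$, and its size is at most $|D|$ because both $b$ and $c$ have been removed.
\end{proof}

\begin{theorem}\label{depth}
For every forest $F$ we have $d(\Ind(F))=i(F)$. If $\Ind(F)$ is spherical, then this number is also $\gamma(F)$.
\end{theorem}

\begin{proof}
By (\ref{easy}) and Theorem~\ref{main}, it remains to prove that $d(\Ind(F))\leq i(F)$. This is clear for the empty forest. Otherwise some independent dominating set $D$ of size $i(F)$ contains a vertex $a$ that is isolated or, by Lemma~\ref{support}, adjacent to a leaf. The set $D\setminus a$ is independent and dominating in $F\setminus N[a]$. By induction on the number of vertices,
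$$ d(\Ind(F))\leq 1+d\bigl(\Ind(F\setminus N[a])\bigr)\leq 1+|D\setminus a|=i(F), $$
as required.
\end{proof}

\section{The dominance complex}\label{secdom}

In this section we treat the {\it dominance complex} $\Dom(F)$, whose faces are the complements of the dominating sets of $F$.

\begin{theorem}
Let $F$ be a forest. Then $\Dom(F)$ is spherical with core $\{\emptyset\}$, and it collapses onto the boundary of the cross-polytope of dimension
$$ d(\Dom(F))=\beta_1(F)=\alpha_0(F). $$
\end{theorem}

\begin{proof}
Let $b$ be a leaf with neighbor $a$. A dominating set containing $a$ remains dominating when $b$ is removed, so $a\to b$. Since $\{a\}$ is a face and $\{a,b\}$ is not, $a$ dominates $b$. A set not containing $a$ is dominating in $F$ if and only if it is dominating in $F\setminus a$, because in both cases it must contain $b$. Thus $(\Dom(F):a)=\Dom(F\setminus a)$.

Repeat this step, with pairs $(a_1,b_1),\ldots,(a_r,b_r)$, until no edge is left. The dominance complex of a graph without edges is $\{\emptyset\}$, so we obtain a maximal spherical resolution with that core. The edges $\{a_i,b_i\}$ form a matching, since step $i$ deletes $a_i$ and isolates $b_i$. By Theorem~\ref{collapse}, $\Dom(F)$ collapses onto the boundary of the $r$-dimensional cross-polytope. The $a_i$ form a vertex cover, so $r\leq\beta_1(F)\leq\alpha_0(F)\leq r$. Finally $d(\Dom(F))=r$ by Theorem~\ref{unique}.
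\end{proof}

\end{document}
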